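\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\ddc}{dd^c}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Supp}{Supp}

\title[CscK metrics on Lefschetz blowups]{CscK metrics on Lefschetz blowups:\\ a short and effective proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sj\"ostr\"om Dyrefelt's theorem that blowing up the base locus of a sufficiently positive Lefschetz pencil produces a manifold with a constant scalar curvature K\"ahler (cscK) metric, so that every complex projective variety has a birational cscK model. The proof uses neither J-stability nor the delta invariant. It rests on a pointwise identity of forms and an elementary bound for Tian's alpha invariant. It also gives an explicit interval of cscK classes.
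\end{abstract}

\maketitle

\section{Introduction}

\noindent Many projective manifolds carry no constant scalar curvature K\"ahler metric in any K\"ahler class. It is natural to ask whether such obstructions can always be removed by a birational modification. Sj\"ostr\"om Dyrefelt recently showed that they can.

\begin{thm}[{\cite[Theorem 1.1]{SD}}]\label{thm:birational}
For every complex projective variety $X$ there is a projective birational morphism $Y\to X$ such that $Y$ is smooth and has a cscK metric in a rational K\"ahler class.
\end{thm}

For surfaces, his construction settles the folklore conjecture that blowing up enough points yields a cscK manifold. Its forerunners are Taubes' theorem on anti-self-dual structures \cite{Taubes} and the work of Kim--LeBrun--Pontecorvo on ruled surfaces \cite{KLP}. In contrast with the gluing theorems that began with Arezzo--Pacard \cite{AP}, no canonical metric on $X$ is assumed.

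Theorem~\ref{thm:birational} follows from a more precise result for smooth varieties, \cite[Theorem 1.2]{SD}. The purpose of this note is to give a simpler proof of that result, in the following stronger form.

\begin{thm}\label{thm:main}
Let $H$ be a very ample line bundle on a complex projective manifold $X$ of dimension $n\ge2$. Assume that $K_X+H$ is ample, and put
\[
 m:=(K_X+H)\cdot H^{n-1}.
\]
Let $Y=\Bl_ZX$ be the blowup of the base locus $Z$ of a Lefschetz pencil in $|H|$, with induced fibration $f:Y\to\PP^1$. Write $F$ for the class of a fiber and $\Theta:=c_1(K_{Y/\PP^1})$. Then $\Theta$ is K\"ahler, and for every real number
\[
 0<\epsilon<\frac1{n(2m+1)}
\]
the Mabuchi functional of the class $\Omega_\epsilon:=F+\epsilon\Theta$ is coercive. In particular, $\Omega_\epsilon$ contains a cscK metric.
\end{thm}

\noindent In \cite{SD} the parameter $\epsilon$ is rational and sufficiently small, and finding an effective bound is left as an open question.

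\subsection{Comments on the proof}
As in \cite{SD}, we bound the energy and entropy parts of the Mabuchi functional separately, and conclude by the theorem of Chen--Cheng \cite{CC}. The simplification lies in the two bounds.

For the energy, \cite{SD} minimizes a slope over all subvarieties of $Y$ and applies Gao Chen's numerical criterion for the J-equation \cite{GaoChen}. We observe that if a K\"ahler form $\omega$ exceeds a K\"ahler form $\chi$ by a semipositive form pulled back from a curve, then
\[
 n\,\chi\wedge\omega^{n-1}=(n-1)\,\omega^n+\chi^n .
\]
As a result, the reference forms themselves satisfy the pointwise inequality in Weinkove's much earlier and easier theorem on the J-flow \cite{Weinkove}. No subvariety has to be examined.

For the entropy, \cite{SD} combines K.~Zhang's equality of the analytic and algebraic delta invariants \cite{Zhang} with Hattori's theorem on the adiabatic limit of the latter \cite{Hattori}. We need only that the alpha invariant of $\Omega_\epsilon$ exceeds $n/(n+1)$. We check this on divisors, using two intersection numbers and H\"older's inequality.

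Apart from Chen--Cheng and textbook facts, the proof of Theorem~\ref{thm:main} thus quotes two classical results: Weinkove's theorem, and Demailly's formula for the alpha invariant. No result of \cite{SD,GaoChen,Zhang,Hattori} is used.

Several ideas are borrowed. The Lefschetz blowup, the classes $\Omega_\epsilon$, and the use of the auxiliary K\"ahler class $K_Y+\Omega_\epsilon$ come from \cite{SD}. Playing the alpha invariant against the J-flow is the method of Song--Weinkove \cite{SW} and Li--Shi--Yao \cite{LSY}, and the last step of our proof is an instance of the criterion in \cite{LSY}. See also \cite{Dervan} for a related criterion and \cite{JSS} for an application to adiabatic classes on minimal models. Hattori \cite{Hattori} found the adiabatic limit of the alpha invariant by treating the horizontal and vertical parts of a divisor separately. Proposition~\ref{prop:alpha} follows the same plan, with explicit constants supplied by the lines in the exceptional divisor.

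\medskip
\paragraph{\textbf{Outline of the paper.}}
Section~\ref{sec:prelim} fixes notation and states the results we quote. The two estimates are proved in Section~\ref{sec:estimates} and combined in Section~\ref{sec:proof}. Section~\ref{sec:applications} evaluates the bound on $\epsilon$ in examples.

\section{Preliminaries}\label{sec:prelim}

\noindent We write line bundles additively and identify them with their first Chern classes. We set $\ddc=\frac{i}{2\pi}\partial\bar\partial$ and $\Ric\omega=-\ddc\log\omega^n$. The letter $C$ denotes constants that do not depend on the potential $\varphi$.

\subsection{The Mabuchi functional and coercivity}
Let $(Y,\omega)$ be a compact K\"ahler manifold of dimension $n$. Put $V=\int_Y\omega^n$ and
\[
 \cH_\omega=\{\varphi\in C^\infty(Y,\mathbb R):\omega_\varphi:=\omega+\ddc\varphi>0\}.
\]
For a closed real $(1,1)$-form $\chi$, let $c_\chi=\frac nV\int_Y\chi\wedge\omega^{n-1}$. The \emph{energy} $\cJ_\chi$ is the functional on $\cH_\omega$ determined by $\cJ_\chi(0)=0$ and
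\[
 \frac d{dt}\cJ_\chi(\varphi_t)=\frac1V\int_Y\dot\varphi_t\,
 \bigl(n\,\chi\wedge\omega_{\varphi_t}^{n-1}-c_\chi\,\omega_{\varphi_t}^n\bigr).
\]
It is linear in $\chi$. For $\chi=\omega$ it is Aubin's functional $I-J$, which satisfies the standard inequalities (see \cite{TianBook})
\begin{equation}\label{eq:IJ}
 0\le\cJ_\omega\le\frac n{n+1}\,I,
 \qquad I(\varphi):=\frac1V\int_Y\varphi\,(\omega^n-\omega_\varphi^n).
\end{equation}

Let $\rho$ be any closed real $(1,1)$-form in $c_1(K_Y)$. By the $\ddc$-lemma, $\rho=\ddc\log\mu$ for a smooth volume form $\mu$ of total mass one. The \emph{entropy} is
\[
 \Ent_\mu(\varphi)=\frac1V\int_Y\log\Bigl(\frac{\omega_\varphi^n}{V\mu}\Bigr)\,\omega_\varphi^n .
\]
Up to an additive constant, the Mabuchi functional is given by the Chen--Tian formula \cite{Chen,TianBook}
\begin{equation}\label{eq:CT}
 \mathrm M=\Ent_\mu+\cJ_\rho .
\end{equation}
Indeed, the variation of $\Ent_\mu$ is $-\frac nV\int_Y\dot\varphi\,(\Ric\omega_\varphi+\rho)\wedge\omega_\varphi^{n-1}$. The variation of the sum is therefore $-\frac1V\int_Y\dot\varphi\,(S(\omega_\varphi)-\overline S)\,\omega_\varphi^n$, where $\overline S=-c_\rho$ is the average scalar curvature.

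We call $\mathrm M$ \emph{coercive} if $\mathrm M\ge\delta\cJ_\omega-C$ on $\cH_\omega$ for some $\delta>0$. This property is unchanged when $\omega$ is rescaled.

\begin{thm}[Chen--Cheng \cite{CC}]\label{thm:CC}
If $\mathrm M$ is coercive, then $[\omega]$ contains a cscK metric.
\end{thm}

\subsection{Classical lower bounds for the energy and the entropy}

\begin{thm}[Weinkove \cite{Weinkove}]\label{thm:W}
If $\chi$ is a K\"ahler form and $c_\chi\omega-(n-1)\chi>0$, then $\cJ_\chi$ is bounded below on $\cH_\omega$.
\end{thm}

\noindent Under this hypothesis the J-flow, which decreases $\cJ_\chi$, converges from any initial potential to the unique critical metric. See also \cite[Theorem 1.1 and the proof of Theorem 1.2]{SW}, where our $c_\chi$ is written $nc$.

Tian's \emph{alpha invariant} \cite{Tian} is
\[
 \alpha(\omega)=\sup\Bigl\{\lambda>0:\ \sup_{\varphi\in\cH_\omega}\int_Ye^{-\lambda(\varphi-\sup\varphi)}\mu<\infty\Bigr\}.
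\]
It does not depend on $\mu$, and it controls the entropy as follows.

\begin{lem}[Tian \cite{TianBook}]\label{lem:Tian}
If $0<\lambda<\alpha(\omega)$, then $\Ent_\mu\ge\frac{n+1}n\lambda\,\cJ_\omega-C$.
\end{lem}

\begin{proof}
We may assume $\sup\varphi=0$. Jensen's inequality for the probability measure $\omega_\varphi^n/V$ gives
\[
 \Ent_\mu(\varphi)\ge-\frac\lambda V\int_Y\varphi\,\omega_\varphi^n-\log\int_Ye^{-\lambda\varphi}\mu\ \ge\ \lambda I(\varphi)-C .
\]
Now apply \eqref{eq:IJ}.
\end{proof}

Let $D=\sum a_iD_i$ be an effective $\mathbb Q$-divisor, and let $s_i$ be local equations of the $D_i$. Write $|s_D|=\prod|s_i|^{a_i}$. The \emph{log canonical threshold} $\lct(D)$ is the supremum of those $\lambda$ for which $|s_D|^{-2\lambda}$ is integrable near every point of $Y$. We use the standard fact \cite[Proposition 9.5.13]{Laz} that
\begin{equation}\label{eq:mult}
 \mult_yD\le r\ \text{ for all }y\in Y\quad\Longrightarrow\quad\lct(D)\ge1/r .
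\end{equation}

\begin{thm}[Demailly {\cite[Theorem A.3]{Demailly}}]\label{thm:D}
If $[\omega]=L$ is the class of an ample $\mathbb Q$-line bundle, then $\alpha(\omega)$ is the infimum of $\lct(D)$ over all effective $\mathbb Q$-divisors $D\sim_{\mathbb Q}L$.
\end{thm}

\subsection{Lefschetz pencils}\label{subsec:pencils}
Let $X$ and $H$ be as in Theorem~\ref{thm:main}. A pencil $\{X_t\}_{t\in\PP^1}\subset|H|$ is \emph{Lefschetz} if its base scheme $Z$ is smooth of codimension two and each $X_t$ is smooth apart from at most one ordinary double point. A general pencil in $|H|$ is Lefschetz, and the blowup of $Z$ is the smooth hypersurface
\[
 Y=\{(x,t):x\in X_t\}\subset X\times\PP^1 ;
\]
see \cite[Chapter 2]{Voisin}. Let $\pi:Y\to X$ and $f:Y\to\PP^1$ be the projections. The fibers of $f$ are $Y_t=X_t\times\{t\}$, and the exceptional divisor of $\pi$ is $Z\times\PP^1$.

Put $B=\pi^*(K_X+H)$. The normal bundle of $Y$ is $\pi^*H+F$, so adjunction gives
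\begin{equation}\label{eq:classes}
 K_Y=B-F,\qquad\Theta=K_Y+2F=B+F .
\end{equation}
Let $\beta\in B$ and $\eta\in F$ be pullbacks of K\"ahler forms on $X$ and $\PP^1$ respectively. For every real $k>0$ the form
\[
 \omega_k:=\beta+k\eta\ \in\ B+kF
\]
is K\"ahler, being the restriction of a K\"ahler form on $X\times\PP^1$. In particular, $\Theta=[\omega_1]$ is a K\"ahler class.

Finally, every fiber satisfies
\begin{equation}\label{eq:node}
 \lct(Y_t)\ge1 .
\end{equation}
This needs checking only at a double point. There the Morse lemma gives coordinates in which $Y_t$ has equation $z_1z_2+q(z_3,\dots,z_n)=0$. For $0<\lambda<1$, the integral of $|z_1z_2+q|^{-2\lambda}$ over $|z_1|<1$ is at most a constant times $|z_2|^{-2\lambda}$, which is locally integrable.

\section{Two estimates for fibrations over curves}\label{sec:estimates}

\subsection{The energy}
Weinkove's inequality holds automatically when the two forms differ by a semipositive form of rank at most one.

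\begin{prop}\label{prop:energy}
Let $\chi$ and $\omega$ be K\"ahler forms on a compact complex manifold of dimension $n$. If $\gamma:=\omega-\chi$ satisfies $\gamma\ge0$ and $\gamma\wedge\gamma=0$, then $\cJ_\chi$ is bounded below on $\cH_\omega$.
\end{prop}

\begin{proof}
We have $\omega^n=\chi^n+n\chi^{n-1}\wedge\gamma$ and $\chi\wedge\omega^{n-1}=\chi^n+(n-1)\chi^{n-1}\wedge\gamma$. Hence
\[
 n\,\chi\wedge\omega^{n-1}=(n-1)\,\omega^n+\chi^n ,
\]
and integration gives $c_\chi>n-1$. Since $\omega\ge\chi$, it follows that $c_\chi\omega-(n-1)\chi>0$, and Theorem~\ref{thm:W} applies.
\end{proof}

\subsection{The alpha invariant}
We return to the setting of Section~\ref{subsec:pencils}. Recall that $m=(K_X+H)\cdot H^{n-1}>0$.

\begin{prop}\label{prop:alpha}
For every real $k>0$,
\[
 \alpha(\omega_k)\ge\frac1{k+2m}.
\]
\end{prop}

\begin{proof}
If $k\le k'$, then $\cH_{\omega_k}\subset\cH_{\omega_{k'}}$, so $\alpha(\omega_k)\ge\alpha(\omega_{k'})$. We may therefore assume that $k$ is rational. By Theorem~\ref{thm:D}, it suffices to show that $\lct(D)\ge1/(k+2m)$ for every effective $D\sim_{\mathbb Q}B+kF$. Write $D=D^{\mathrm h}+D^{\mathrm v}$, where the components of $D^{\mathrm h}$ dominate $\PP^1$ and those of $D^{\mathrm v}$ lie in fibers.

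\smallskip
\emph{Step 1: $\mult_yD^{\mathrm h}\le m$ at every point $y$.}
Let $y\in\Supp D^{\mathrm h}$ and $t=f(y)$. The set $\Supp D^{\mathrm h}\cap Y_t$ has dimension $n-2$. Choose general members $A_1,\dots,A_{n-2}$ of $|H|$ through $\pi(y)$. Since $H$ is very ample and $\pi$ embeds $Y_t$, the $n$ divisors
\[
 D^{\mathrm h},\quad Y_t,\quad \pi^*A_1,\ \dots,\ \pi^*A_{n-2}
\]
meet in a finite set containing $y$. At each point of this set, the local intersection number is at least the product of the multiplicities \cite[\S12.4]{Fulton}. Using $D^{\mathrm v}\cdot F=0$ and $F^2=0$, we obtain
\[
 \mult_yD^{\mathrm h}\le D^{\mathrm h}\cdot F\cdot(\pi^*H)^{n-2}=B\cdot F\cdot(\pi^*H)^{n-2}=m .
\]

\smallskip
\emph{Step 2: every coefficient of $D^{\mathrm v}$ is at most $k+m$.}
Let $G$ be an irreducible component of some $X_t$, and let $a$ be the coefficient of $G\times\{t\}$ in $D$. For $t'\neq t$, the ample divisor $X_{t'}$ meets $G$ in a nonempty set of dimension at least $n-2$, and this set lies in $Z$. So $G$ contains an irreducible component $Z_0$ of $Z$.

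Let $e$ be the coefficient in $D$ of the exceptional prime divisor $E_0=Z_0\times\PP^1$. As $E_0$ dominates $\PP^1$, Step 1 gives $e\le m$. For general $z\in Z_0$, the line $\ell=\{z\}\times\PP^1$ is not contained in the support of the effective divisor $D-eE_0$, and it meets $G\times\{t\}$ at $(z,t)$. Since $B\cdot\ell=0$, $F\cdot\ell=1$ and $E_0\cdot\ell=-1$,
\[
 a\le(D-eE_0)\cdot\ell=k+e\le k+m .
\]

\smallskip
\emph{Step 3: integrability.}
Let $y\in Y_t$. By Step 2, we have $D\le(k+m)Y_t+D^{\mathrm h}$ on a small neighbourhood $U$ of $y$. Let $0<\sigma<1$ and $\lambda=\sigma/(k+2m)$. H\"older's inequality gives
\[
 \int_U|s_D|^{-2\lambda}\le C\Bigl(\int_U|s_{Y_t}|^{-2\sigma}\Bigr)^{\frac{k+m}{k+2m}}
 \Bigl(\int_U|s_{D^{\mathrm h}}|^{-2\sigma/m}\Bigr)^{\frac m{k+2m}} .
\]
The first integral on the right is finite by \eqref{eq:node}. The second is finite by Step 1 and \eqref{eq:mult}. Letting $\sigma\to1$ gives $\lct(D)\ge1/(k+2m)$.
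\end{proof}

\section{CscK metrics on the Lefschetz blowup}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}
We saw in Section~\ref{subsec:pencils} that $\Theta$ is K\"ahler. Set
\[
 k=1+\frac1\epsilon,\qquad\omega=\omega_k,\qquad\chi=\omega_{1/k}.
\]
By \eqref{eq:classes} we have $\Omega_\epsilon=\epsilon[\omega]$, so it is enough to prove that $\mathrm M$ is coercive on $\cH_\omega$. Again by \eqref{eq:classes}, the form
\[
 \rho:=\beta-\eta=(1+\epsilon)\chi-\epsilon\,\omega
\]
represents $c_1(K_Y)$. With this choice, \eqref{eq:CT} reads
\[
 \mathrm M=\Ent_\mu+(1+\epsilon)\cJ_\chi-\epsilon\cJ_\omega .
\]
The difference $\omega-\chi=(k-1/k)\eta$ is semipositive and has square zero, so $\cJ_\chi\ge-C$ by Proposition~\ref{prop:energy}. Lemma~\ref{lem:Tian} and Proposition~\ref{prop:alpha} now give
\[
 \mathrm M\ge\Bigl(\frac{n+1}n\lambda-\epsilon\Bigr)\cJ_\omega-C
 \qquad\text{whenever}\quad 0<\lambda<\frac1{k+2m}.
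\]
The hypothesis on $\epsilon$ says that $(2m+1)\epsilon<1/n$, and so
\[
 \frac1{k+2m}=\frac\epsilon{1+(2m+1)\epsilon}>\frac n{n+1}\,\epsilon .
\]
We can therefore choose $\lambda$ so that the coefficient of $\cJ_\omega$ is positive. Thus $\mathrm M$ is coercive, and Theorem~\ref{thm:CC} provides the cscK metric. \qed

\subsection{Proof of Theorem \ref{thm:birational}}
By resolution of singularities \cite{Hironaka}, we may assume that $X$ is smooth. The case of a point is trivial, and a curve has a constant curvature metric of area one by uniformization. If $\dim X\ge2$, take for $H$ a large multiple of an ample line bundle. Then apply Theorem~\ref{thm:main} to a general pencil in $|H|$, with $\epsilon$ rational. \qed

\section{Applications}\label{sec:applications}

\noindent The examples of \cite[Section 5]{SD} now come with explicit K\"ahler classes.

\subsection{Surfaces}
If $n=2$, then $Z$ consists of $H^2$ distinct points. By adjunction $m=2g-2$, where $g$ is the genus of a smooth member of $|H|$. Hence $\Omega_\epsilon$ contains a cscK metric whenever
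\[
 0<\epsilon<\frac1{8g-6}.
\]
For instance, let $Y$ be the blowup of $\PP^2$ at the sixteen base points of a Lefschetz pencil of quartics. Let $h$ be the pullback of the class of a line, and let $E_i$ be the exceptional curves. Then $(4+5\epsilon)h-(1+\epsilon)\sum E_i$ contains a cscK metric for all $0<\epsilon<1/18$.

\subsection{Fano manifolds}
Let $X$ be a Fano manifold of dimension $n\ge2$, and let $H=-rK_X$ be very ample, with $r\ge2$. Then $m=(r-1)r^{n-1}(-K_X)^n$. Fano manifolds of dimension $n$ form a bounded family \cite{KMM}, so $r$ can be chosen, and $(-K_X)^n$ bounded, in terms of $n$ alone. With this choice, a single interval of values of $\epsilon$ works for all Fano manifolds of dimension $n$.

\begin{thebibliography}{99}

\bibitem{AP} C.~Arezzo and F.~Pacard, \emph{Blowing up and desingularizing constant scalar curvature K\"ahler manifolds}, Acta Math. \textbf{196} (2006), 179--228.

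\bibitem{GaoChen} G.~Chen, \emph{The J-equation and the supercritical deformed Hermitian--Yang--Mills equation}, Invent. Math. \textbf{225} (2021), 529--602.

\bibitem{Chen} X.~X.~Chen, \emph{On the lower bound of the Mabuchi energy and its application}, Int. Math. Res. Not. (2000), no.~12, 607--623.

\bibitem{CC} X.~X.~Chen and J.~Cheng, \emph{On the constant scalar curvature K\"ahler metrics (II): Existence results}, J. Amer. Math. Soc. \textbf{34} (2021), 937--1009.

\bibitem{Demailly} J.-P.~Demailly, \emph{On Tian's invariant and log canonical thresholds}, Appendix A to I.~Cheltsov and C.~Shramov, \emph{Log canonical thresholds of smooth Fano threefolds}, Russian Math. Surveys \textbf{63} (2008), 859--958.

\bibitem{Dervan} R.~Dervan, \emph{Alpha invariants and coercivity of the Mabuchi functional on Fano manifolds}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{25} (2016), 919--934.

\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

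\bibitem{Hattori} M.~Hattori, \emph{On K-stability of Calabi--Yau fibrations}, arXiv:2203.11460.

\bibitem{Hironaka} H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. (2) \textbf{79} (1964), 109--326.

\bibitem{JSS} W.~Jian, Y.~Shi and J.~Song, \emph{A remark on constant scalar curvature K\"ahler metrics on minimal models}, Proc. Amer. Math. Soc. \textbf{147} (2019), 3507--3513.

\bibitem{KLP} J.~Kim, C.~LeBrun and M.~Pontecorvo, \emph{Scalar-flat K\"ahler surfaces of all genera}, J. Reine Angew. Math. \textbf{486} (1997), 69--95.

\bibitem{KMM} J.~Koll\'ar, Y.~Miyaoka and S.~Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. \textbf{36} (1992), 765--779.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{LSY} H.~Li, Y.~Shi and Y.~Yao, \emph{A criterion for the properness of the K-energy in a general K\"ahler class}, Math. Ann. \textbf{361} (2015), 135--156.

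\bibitem{SD} Z.~Sj\"ostr\"om Dyrefelt, \emph{CscK metrics on birational models of projective varieties}, arXiv:2608.03572.

\bibitem{SW} J.~Song and B.~Weinkove, \emph{On the convergence and singularities of the J-flow with applications to the Mabuchi energy}, Comm. Pure Appl. Math. \textbf{61} (2008), 210--229.

\bibitem{Taubes} C.~H.~Taubes, \emph{The existence of anti-self-dual conformal structures}, J. Differential Geom. \textbf{36} (1992), 163--253.

\bibitem{Tian} G.~Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. \textbf{89} (1987), 225--246.

\bibitem{TianBook} G.~Tian, \emph{Canonical metrics in K\"ahler geometry}, Birkh\"auser, 2000.

\bibitem{Voisin} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\bibitem{Weinkove} B.~Weinkove, \emph{On the J-flow in higher dimensions and the lower boundedness of the Mabuchi energy}, J. Differential Geom. \textbf{73} (2006), 351--358.

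\bibitem{Zhang} K.~Zhang, \emph{A quantization proof of the uniform Yau--Tian--Donaldson conjecture}, J. Eur. Math. Soc. \textbf{26} (2024).

\end{thebibliography}

\end{document}
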